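\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\Det}{\mathit{Det}}
\newcommand{\Sm}{\mathit{Sum}}
\newcommand{\Rect}{\mathit{Rect}}
\newcommand{\Ln}{\mathit{Line}}
\newcommand{\Bit}{\mathit{Bit}}
\newcommand{\Car}{\mathit{Carry}}
\newcommand{\cl}[1]{\textnormal{\textsc{#1}}}

\begin{document}

\title{A Complete Classification of Interpolation and Interpolant Existence in Stit Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}. Olkhovikov showed that the logic of Chellas stit and historical necessity has interpolation for implications whose sides share no agents iff there are at most three agents. We allow arbitrary sets $I$, $J$ and $K$ of agents in the premise, the conclusion and the interpolant. Interpolation holds iff one of $I$, $J$ is a subset of $K$ with at most one element, and then it holds uniformly. For every triple $(I,J,K)$ we also find the exact complexity of deciding whether a given implication has an interpolant. The problem is complete for one of \cl{coNP}, \cl{ExpTime}, \cl{coNExpTime} and \cl{coN2ExpTime}. In particular, the existence of restricted interpolants is decidable, and it is \cl{coN2ExpTime}-complete from four agents on. Finally, group stit operators restore interpolation iff the two sides share at most one agent.
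\end{quote}

\section{Introduction}

Stit logic analyses agency by means of modalities $[j]A$, read as `agent $j$ sees to it that $A$'. The standard accounts are \cite{belnap} and \cite{horty}. We deal with its basic version, which has a Chellas stit operator for each of finitely many agents and an operator of historical necessity. All of these are S5 modalities, and they are tied together by the requirement that the choices of different agents be independent. Balbiani, Herzig and Troquard \cite{bht} showed that satisfiability is \cl{NP}-complete for one agent and \cl{NExpTime}-complete for more.

Without independence, multi-agent S5 has interpolation, even with respect to the shared agents; see \cite{bfk}. Interpolation in stit logic was first studied by Olkhovikov \cite{olk}. His main theorem concerns the \emph{restricted} property, which asks for an interpolant only when premise and conclusion have no agent in common. It holds iff the logic has at most three agents. He also showed that, from two agents on, one cannot demand that the interpolant mention shared agents only. He left open whether unrestricted interpolation holds for at most three agents. The negative part of the answer can be assembled from the literature: two-agent stit logic is the product $\mathrm{S5}\times\mathrm{S5}$ \cite{bht}, which lacks interpolation \cite{comer,ma}, and any further action modalities in an interpolant can be replaced by historical necessity.

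Where interpolation fails, one wants to recognize the implications that do have interpolants. Jung and Wolter \cite{jw} studied this \emph{interpolant existence problem} for the guarded and two-variable fragments. Kurucz, Wolter and Zakharyaschev \cite{kwz} proved that for $\mathrm{S5}\times\mathrm{S5}$ it is \cl{2ExpTime}-hard and in \cl{coN2ExpTime}; see also their survey \cite{survey}. We know of no results on this problem for three or more agents, or for restricted interpolants.

The present paper settles both questions for every distribution of the agents. Let the premise, the conclusion and the interpolant draw their agents from $I$, $J$ and $K$, respectively. Call $(I,J,K)$ \emph{tame} iff one of $I$, $J$ is a subset of $K$ with at most one element. We prove that interpolation holds exactly for the tame triples. Olkhovikov's threshold is the special case in which $I$ and $J$ are disjoint and $K=I\cup J$. We then determine the complexity of interpolant existence for every triple. For $K=I\cup J$ the outcome is a dichotomy which does not depend on how $I$ and $J$ overlap. If one side has at most one agent, every valid implication has an interpolant. Otherwise it is \cl{coN2ExpTime}-complete to tell which valid implications have one.

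We use several established tools. The positive results rest on products along a bisimulation, as in \cite{mv}. For disjoint $I$ and $J$ and $K=I\cup J$, the argument of \cite{olk} could also be adapted, since it uses the bound of three only to make one side small. The doubly exponential upper bound follows \cite{jw,kwz} in recording the sets of types of bisimilar points. The idea of obtaining lower bounds by forcing exponentially many bisimilar points comes from these papers too. Our main new device is a parity argument which works for every overlap between the two sides and forces exponentially many points into \emph{every} bisimilarity class.

Section \ref{S:prelim} fixes the definitions and gives a semantic criterion for the existence of interpolants. Sections \ref{S:pos} and \ref{S:neg} treat tame and non-tame triples. Section \ref{S:comp} contains the complexity classification. Section \ref{S:further} draws the consequences for the properties defined in \cite{olk} and deals with group operators, and Section \ref{S:concl} concludes.

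\section{Preliminaries}\label{S:prelim}

Fix a finite set $Ag$ of agents. For $I\subseteq Ag$ and a set $V$ of propositional variables, the language $\La^I_V$ is given by
$$A:=p\mid\bot\mid A\to A\mid\Box A\mid[a]A\qquad(p\in V,\ a\in I).$$
We omit $V$ when all variables are allowed. The duals of $\Box$ and $[a]$ are $\Diamond$ and $\langle a\rangle$. The sets of variables and of agents occurring in $A$ are $|A|$ and $Ag(A)$. The cardinality of a set $X$ is $\#X$.

A \emph{model} $\M$ consists of a non-empty set $W_\M$ of points, a valuation, and equivalence relations $\sim_a$ for $a\in Ag$ which satisfy \emph{independence of agents}:
\begin{equation}\label{IA}\tag{IA}
\text{for all points $x_a$ $(a\in Ag)$ there is an $x$ with $x\sim_a x_a$ for all $a\in Ag$.}
\end{equation}
The $\sim_a$-class of $x$ is its \emph{$a$-cell} $\Ch_a(x)$. An agent with only one cell is \emph{idle}. When we describe a model, the agents not mentioned are idle. The formula $[a]A$ is true at $x$ iff $A$ is true throughout $\Ch_a(x)$, and $\Box A$ is true iff $A$ is true at all points. We write $\models A$ for validity.

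This is the logic of \cite{olk}. Indeed, truth at a moment of a branching-time model depends only on the histories through that moment, and these form a model in our sense. Conversely, each of our models arises in this way at the root of a tree of height one.

By the usual induction, formulas of $\La^I_V$ keep their truth values under any surjection between models which respects the variables in $V$ and maps each $a$-cell onto an $a$-cell for all $a\in I$.

\begin{definition}
Let $I,J,K\subseteq Ag$. A \emph{$K$-interpolant} for $A\to B$ is a $C\in\La^K_{|A|\cap|B|}$ such that $\models A\to C$ and $\models C\to B$.
\begin{enumerate}
\item $IP(I,J,K)$ is the statement that every valid $A\to B$ with $A\in\La^I$ and $B\in\La^J$ has a $K$-interpolant.
\item $IE(I,J,K)$ is the problem of deciding, given $A\in\La^I$ and $B\in\La^J$, whether $A\to B$ has a $K$-interpolant.
\item $(I,J,K)$ is \emph{tame} iff some $X\in\{I,J\}$ satisfies $X\subseteq K$ and $\#X\leq1$.
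\end{enumerate}
\end{definition}

Passing from $A\to B$ to $\neg B\to\neg A$ shows that $I$ and $J$ play symmetric roles. It will be convenient to present bisimulations as colourings.

\begin{definition}
A \emph{$(K,V)$-colouring} of models $\M$ and $\N$ is a function $\chi$ on the disjoint union of $W_\M$ and $W_\N$ such that, for all $x,y$ in this union:
\begin{enumerate}
\item[\textup{(C1)}] $\chi(W_\M)=\chi(W_\N)$;
\item[\textup{(C2)}] if $\chi(x)=\chi(y)$, then $x$ and $y$ agree on the variables in $V$;
\item[\textup{(C3)}] if $\chi(x)=\chi(y)$ and $k\in K$, then $\chi(\Ch_k(x))=\chi(\Ch_k(y))$.
\end{enumerate}
A \emph{$K$-witness} against $A\to B$ is a tuple $(\M,w,\N,u,\chi)$ in which $\chi$ is a $(K,|A|\cap|B|)$-colouring of $\M$ and $\N$, and we have $\M,w\models A$, $\N,u\models\neg B$ and $\chi(w)=\chi(u)$.
\end{definition}

The following criterion is standard; cf.\ \cite{jw,kwz}.

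\begin{lemma}\label{L:crit}
1. Points with the same colour under a $(K,V)$-colouring satisfy the same formulas of $\La^K_V$.

2. $A\to B$ has no $K$-interpolant iff there is a $K$-witness against it.
\end{lemma}
\begin{proof}
Part 1 is an induction on formulas, using (C1) for $\Box$ and (C3) for $[k]$. It gives Part 2 from right to left.

Conversely, suppose that there is no $K$-interpolant, and let $V=|A|\cap|B|$. Models form an elementary class and formulas have first-order translations, so compactness applies. Hence $\neg B$ and all consequences of $A$ in $\La^K_V$ are true at some $\N,u$. By compactness again, $A$ and the $\La^K_V$-theory of $u$ are true at some $\M,w$. We may take both models $\omega$-saturated. Colour each point by its $\La^K_V$-theory, so that (C2) holds. Let $\chi(x)=\chi(y)$, $k\in K$ and $x'\sim_kx$. For every $D\in\chi(x')$, the formula $\langle k\rangle D$ holds at $x$ and so at $y$. By saturation, some $y'\sim_ky$ has colour $\chi(x')$. This gives (C3). The same argument with $\Diamond$ at $w$ and $u$ gives (C1).
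\end{proof}

\section{The case of tame triples}\label{S:pos}

We begin with the positive half of the classification.

\begin{theorem}\label{T:pos}
If $(I,J,K)$ is tame, then $IP(I,J,K)$ holds.
\end{theorem}

Let $(\M,w,\N,u,\chi)$ be a $K$-witness against $A\to B$, and put
$$P:=\{(x,y)\in W_\M\times W_\N\mid\chi(x)=\chi(y)\}.$$
For $X,Y\subseteq Ag$ we define a structure $P[X,Y]$ on $P$ by
$$(x,y)\sim_a(x',y')\ \Leftrightarrow\ (a\in X\Rightarrow x\sim_ax')\ \&\ (a\in Y\Rightarrow y\sim_ay').$$
The variables of $A$ are evaluated in the first coordinate and all others in the second. By (C2), the second projection respects all variables of $B$.

\begin{lemma}\label{L:amalgam}
If $(X,Y,K)$ is tame, then $P[X,Y]$ is a model. In this model $A$ is true at $(w,u)$ if $A\in\La^X$, and $B$ is false at $(w,u)$ if $B\in\La^Y$.
\end{lemma}
\begin{proof}
For \eqref{IA} we may assume, by symmetry, that $Y\subseteq K$ and $\#Y\leq1$. Given $(x_a,y_a)\in P$ for $a\in Ag$, choose $x\in W_\M$ with $x\sim_ax_a$ for all $a$. If $Y=\emptyset$, let $y\in W_\N$ be any point of colour $\chi(x)$. If $Y=\{j\}$, then (C3) allows us to choose such a $y$ in $\Ch_j(y_j)$. In both cases $(x,y)\sim_a(x_a,y_a)$ for all $a$.

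The first projection is surjective by (C1). Let $a\in X$, $(x,y)\in P$ and $x'\sim_ax$. If $a\notin Y$, take any $y'\in W_\N$ of colour $\chi(x')$. If $a\in Y$, then $a\in K$ by tameness, and (C3) provides such a $y'$ in $\Ch_a(y)$. Then $(x',y')\sim_a(x,y)$. So the first projection maps $a$-cells onto $a$-cells for $a\in X$, which proves the claim about $A$. The claim about $B$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}]
Let $A\in\La^I$ and $B\in\La^J$. If $A\to B$ has no $K$-interpolant, then Lemma \ref{L:crit} gives a witness, and $P[I,J]$ refutes $A\to B$ by Lemma \ref{L:amalgam}.
\end{proof}

The interpolants can be chosen uniformly.

\begin{corollary}\label{C:uniform}
Let $\#X\leq1$, $A\in\La^{Ag}$ and $V\subseteq|A|$. There is a consequence $C\in\La^X_V$ of $A$ such that $\models C\to B$ whenever $\models A\to B$, $|A|\cap|B|\subseteq V$, and at least one of $A,B$ is in $\La^X$.
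\end{corollary}
\begin{proof}
Let $X=\{j\}$. Assign to a point its valuation on $V$, the set of such valuations realized in its $j$-cell, and the family of such sets realized in its model. If two pointed models receive the same triple, this assignment is an $(X,V)$-colouring of them. Hence $\La^X_V$ is finite up to equivalence, and the same is true for $X=\emptyset$. Let $C$ be the strongest consequence of $A$ in $\La^X_V$. It implies the $X$-interpolant which Theorem \ref{T:pos} provides for $A\to B$.
\end{proof}

\section{The case of non-tame triples}\label{S:neg}

We now prove the converse of Theorem \ref{T:pos}.

\begin{theorem}\label{T:neg}
If $(I,J,K)$ is not tame, then $IP(I,J,K)$ fails, and there is a counterexample with just one shared variable.
\end{theorem}

The construction has a parameter $n\geq1$. The value $n=1$ suffices here, but Section \ref{S:comp} needs all $n$. Let $G=\mathbb{Z}_2^n$, with unit vectors $e_1,\ldots,e_n$, and put $e_0=0$. A barred letter such as $\bar p$ is an $n$-tuple of variables, and $\bar p(x)\in G$ is its value at the point $x$. Expressions like $\bar d=\bar p+\bar q$ abbreviate the obvious propositional formulas. The formula
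$$\Det_a(\bar p):=\bigwedge_{l=1}^n\Box([a]p_l\vee[a]\neg p_l)$$
says that $\bar p$ is constant on every $a$-cell. Fix two different agents, call them $1$ and $2$, and set:
\begin{align*}
\Sm_n&:=\Det_1(\bar p)\wedge\Det_2(\bar q)\wedge\Box(\bar d=\bar p+\bar q);\\
\Rect^{j,k}_n&:=\Diamond[j]r_0\wedge\Diamond[j]r_1\wedge\bigwedge_{l=0}^n\Diamond[k]s_l\\
&\qquad\wedge\bigwedge_{l=0}^n\Box\big((r_0\wedge s_l\to\bar d=0)\wedge(r_1\wedge s_l\to\bar d=e_l)\big);\\
\Ln^j_n&:=\bigwedge_{l=0}^n\Diamond[j](\bar d=e_l).
\end{align*}
In $\Rect^{j,k}_n$ we require $j\neq k$, but $\{j,k\}$ may overlap $\{1,2\}$ in any way. In $\Ln^j_n$ we require $j\notin\{1,2\}$. The truth of these formulas does not depend on the point of evaluation.

A finite sequence of points is \emph{even} iff every $1$-cell and every $2$-cell contains an even number of its terms, counted with multiplicity. Its \emph{weight} is the sum of the values of $\bar d$ at its terms.

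\begin{lemma}\label{L:parity}
1. In a model of $\Sm_n$, every even sequence has weight $0$.

2. In a model of $\Rect^{j,k}_n$ or of $\Ln^j_n$, each of $e_1,\ldots,e_n$ is the weight of an even sequence.

Hence $\models\Sm_n\to\neg\Rect^{j,k}_n$ and $\models\Sm_n\to\neg\Ln^j_n$.
\end{lemma}
\begin{proof}
(Part 1). The values of $\bar p$ cancel within each $1$-cell, and those of $\bar q$ cancel within each $2$-cell.

(Part 2). Assume $\Rect^{j,k}_n$ and fix $l\geq1$. Choose $j$-cells $c_0,c_1$ throughout which $r_0,r_1$ hold, respectively. Choose $k$-cells $c'_0,c'_1$ throughout which $s_0,s_l$ hold, and one cell for each remaining agent. For $\alpha,\beta\in\{0,1\}$, \eqref{IA} gives a point $x_{\alpha\beta}\in c_\alpha\cap c'_\beta$ which lies in the chosen cells of the remaining agents. For every agent, these four terms split into two pairs, each lying within one cell. So they form an even sequence, and its weight is $0+0+0+e_l$.

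For $\Ln^j_n$, choose $j$-cells throughout which $\bar d=0$ and $\bar d=e_l$, respectively. Since $j\notin\{1,2\}$, we can pick a point in each so that the two points share their $1$-cell and their $2$-cell.
\end{proof}

A model is \emph{$K$-full} iff $\bar d$ takes all values in $G$ on the model and on every cell of every agent in $K$. For any two $K$-full models, $x\mapsto\bar d(x)$ is a $(K,\{d_1,\ldots,d_n\})$-colouring.

\begin{lemma}\label{L:full}
$\Sm_n$ and $\Rect^{j,k}_n$ have $Ag$-full models, and $\Ln^j_n$ has an $(Ag\setminus\{j\})$-full model.
\end{lemma}
\begin{proof}
For $\Sm_n$ take $G\times G$. The first coordinate gives the $1$-cell and $\bar p$, the second gives the $2$-cell and $\bar q$, and $\bar d$ is their sum.

For $\Rect^{j,k}_n$ take the triples $(\alpha,l,g)\in\{0,1,*\}\times\{0,\ldots,n,*\}\times G$ such that $\alpha=*$, or $l=*$, or $g=\alpha e_l$. The first coordinate gives the $j$-cell, the second gives the $k$-cell, and the third gives $\bar d$. Let $r_\alpha$ be true where the first coordinate is $\alpha$, and $s_l$ where the second is $l$. Every pair $(\alpha,l)$ occurs, so \eqref{IA} holds. The triples containing $*$ put all values of $\bar d$ into every cell.

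For $\Ln^j_n$ take $G$, with $\bar d(g)=g$ and with singletons as $j$-cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:neg}]
Both $I$ and $J$ are non-empty. Let $n=1$ and write $d$ for $d_1$. By Lemma \ref{L:crit}, it suffices to give a valid implication whose only shared variable is $d$, and whose premise and negated conclusion hold throughout $K$-full models.

\emph{Case 1}. $\#I\geq2$ and $\#J\geq2$. Choose $1,2\in I$ and different $j,k\in J$. By Lemmas \ref{L:parity} and \ref{L:full}, $\Sm_1\to\neg\Rect^{j,k}_1$ is as required.

In the other cases we may assume by symmetry that $J=\{j\}$, so that $j\notin K$.

\emph{Case 2}. $j\notin I$ and $\#I\geq2$. Choose $1,2\in I$ and use $\Sm_1\to\neg\Ln^j_1$.

For the last two cases, consider two points, with $d$ true at exactly one. Let $\M_a$ be the model on them in which only $a$ has two cells, and $\M_\emptyset$ the model in which all agents are idle. Then $\M_\emptyset$ is $K$-full, and so is $\M_a$ for $a\notin K$.

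\emph{Case 3}. $j\in I$. Use $\Diamond[j]d\to\Diamond[j]d$ with the models $\M_j$ and $\M_\emptyset$.

\emph{Case 4}. $I=\{i\}$ with $i\neq j$. Then $i\notin K$. Use the implication $\Diamond[i]d\to\neg\Diamond[j]\neg d$ from \cite{olk}, which is valid by \eqref{IA}, with $\M_i$ and $\M_j$.
\end{proof}

\section{The complexity of interpolant existence}\label{S:comp}

This section proves the following classification. Hardness is with respect to polynomial-time many-one reductions.

\begin{theorem}\label{T:comp}
For all $I,J,K\subseteq Ag$, the problem $IE(I,J,K)$ is decidable. It is
\begin{enumerate}
\item \cl{coNP}-complete if $(I,J,K)$ is tame and $\#(I\cup J)\leq1$;
\item \cl{ExpTime}-complete if $(I,J,K)$ is not tame and $\#I=\#J=1$;
\item \cl{coN2ExpTime}-complete if $(I,J,K)$ is not tame and one of $I\cap K$, $J\cap K$ has at least two elements;
\item \cl{coNExpTime}-complete in all other cases.
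\end{enumerate}
In Part 3, hardness holds already for valid implications.
\end{theorem}

We first bound the size of witnesses, then treat the situation of Part 2, and then prove the lower bound of Part 3. Throughout, $V=|A|\cap|B|$.

Let $\tp_D(x)$ be the set of subformulas of $D$ true at $x$, and let $\tp^a_D(x)$ be the set of its members of the form $[a]E$. The latter is constant on $a$-cells. We need filtration in the following form.

\begin{lemma}\label{L:filt}
Let $f$ and $f_a$ $(a\in Ag)$ be functions on $W_\M$. Assume that $f_a$ is constant on $a$-cells, that $f_a(x)$ determines $\tp^a_D(x)$, and that $f(x)$ determines $\tp_D(x)$ and all $f_a(x)$. Let $\M/f$ have the points $f(x)$, let $f(x)\sim_af(y)$ iff $f_a(x)=f_a(y)$, and let a variable be true at $f(x)$ iff it is in $\tp_D(x)$. Then $\M/f$ is a model, and each subformula of $D$ has the same truth value at $x$ and at $f(x)$.
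\end{lemma}
\begin{proof}
The map $f$ is surjective, and $x\sim_ay$ implies $f(x)\sim_af(y)$. This gives \eqref{IA}. In the induction on subformulas it also settles $\Box E$, and $[a]E$ when this is false at $x$. If $[a]E$ is true at $x$ and $f(y)\sim_af(x)$, then $[a]E$ is true at $y$. So $E$ is true at $y$, and hence at $f(y)$.
\end{proof}

\begin{lemma}\label{L:small}
Let $A\in\La^I$ and $B\in\La^J$ have total length $\lambda$, and assume that $A\to B$ has no $K$-interpolant.

1. There is a $K$-witness whose models have $2^{2^{O(\lambda)}}$ points.

2. If $\#(I\cap K)\leq1$ and $\#(J\cap K)\leq1$, there is one whose models have at most $2^\lambda$ points.
\end{lemma}
\begin{proof}
Take any $K$-witness $(\M,w,\N,u,\chi)$.

(Part 1). For $k\in K$ and a point $x$ of either model, let $\mu_k(x)$ be the pair of sets
$$\{\tp^k_A(x')\mid x'\in W_\M,\ \chi(x')=\chi(x)\},\quad\{\tp^k_B(x')\mid x'\in W_\N,\ \chi(x')=\chi(x)\}.$$
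By (C3), $\mu_k$ is constant on $k$-cells. Let $\chi^*(x)$ consist of the valuation of $x$ on $V$ and the tuple $(\mu_k(x))_{k\in K}$. It depends only on $\chi(x)$. Apply Lemma \ref{L:filt} to $\M$ and $A$ with
$$f=(\tp_A,\chi^*),\qquad f_k=(\tp^k_A,\mu_k)\ \ (k\in K),\qquad f_a=\tp^a_A\ \ (a\notin K),$$
and likewise to $\N$ and $B$. The resulting models have at most $2^{\lambda+\#K\cdot2^{\lambda+1}}$ points. Colour $f(x)$ by $\chi^*(x)$. Then (C1) and (C2) hold, and $f(w)$ and $f(u)$ have the same colour.

For (C3) it suffices to show that the set of colours in the $k$-cell of $f(x)$ is
$$\{\chi^*(y)\mid y\in W_\M\cup W_\N,\ \mu_k(y)=\mu_k(x)\},$$
since this set depends only on $\chi^*(x)$. Every colour in the cell clearly belongs to it. Conversely, let $\mu_k(y)=\mu_k(x)$ and, say, $x\in W_\M$. Then $\tp^k_A(x)$ is in the first component of $\mu_k(y)$. So some $x'\in W_\M$ has $\chi(x')=\chi(y)$ and $\tp^k_A(x')=\tp^k_A(x)$. It follows that $\chi^*(x')=\chi^*(y)$ and $f_k(x')=f_k(x)$, as required.

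(Part 2). The triples $(I,J\cap K,K)$ and $(I\cap K,J,K)$ are tame. By Lemma \ref{L:amalgam}, $\M':=P[I,J\cap K]$ is a model in which $A$ is true at $(w,u)$, and $\N':=P[I\cap K,J]$ is a model in which $B$ is false at $(w,u)$. These models have the same points, the same valuation and the same relations $\sim_k$ for $k\in K$.

Compute $\tp_A$ in $\M'$ and $\tp_B$ in $\N'$. Apply Lemma \ref{L:filt} to both models with $f=(\tp_A,\tp_B)$ and with $f_k=(\tp^k_A,\tp^k_B)$ for $k\in K$. For $a\notin K$ use $f_a=\tp^a_A$ in $\M'$ and $f_a=\tp^a_B$ in $\N'$. The two filtrations have the same points, at most $2^\lambda$ of them. They agree on $V$ and on $\sim_k$ for $k\in K$. Colouring each point by itself gives a witness.
\end{proof}

\begin{lemma}\label{L:exp}
If $i,j\notin K$, where possibly $i=j$, then $IE(\{i\},\{j\},K)$ is \cl{ExpTime}-complete.
\end{lemma}
\begin{proof}
For $A\in\La^{\{i\}}$ and $B\in\La^{\{j\}}$, a $K$-witness exists iff:
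\begin{enumerate}
\item[$(*)$] there are $\M,w\models A$ and $\N,u\models\neg B$ such that $\M$ and $\N$ realize the same valuations on $V$, and $w$ and $u$ agree on $V$.
\end{enumerate}
Indeed, a witness satisfies $(*)$. Conversely, given $(*)$, make all agents in $K$ idle and colour points by their valuations on $V$.

(Upper bound). We decide $(*)$ by type elimination in the manner of \cite{pratt}. An \emph{$A$-type} is a set of subformulas of $A$ which respects the Boolean connectives and contains $E$ whenever it contains $\Box E$ or $[i]E$. We define $B$-types likewise. Run through all pairs $\Theta_A,\Theta_B$ of sets of boxed subformulas of $A$ and $B$. Start with the set $T_A$ of all $A$-types whose boxed formulas are exactly those in $\Theta_A$, and with the analogous set $T_B$. Delete $t$ from $T_A$ if
\begin{itemize}
\item for some subformula $\Box E\notin t$ of $A$, every member of $T_A$ contains $E$; or
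\item for some subformula $[i]E\notin t$ of $A$, every member of $T_A$ with the same $[i]$-formulas as $t$ contains $E$; or
\item no member of $T_B$ agrees with $t$ on $V$.
\end{itemize}
Treat $T_B$ symmetrically, and continue until nothing changes. Accept iff, for some $\Theta_A,\Theta_B$, there remain $t\in T_A$ and $t'\in T_B$ which agree on $V$ and satisfy $A\in t$ and $B\notin t'$. This takes exponential time.

The types realized in models as in $(*)$ are never deleted in the run for the appropriate $\Theta_A,\Theta_B$. Conversely, the surviving $A$-types form a model in which $\sim_i$ is agreement on $[i]$-formulas. By induction, a subformula of $A$ is true at $t$ iff it belongs to $t$. The same holds for $B$, so acceptance implies $(*)$.

(Lower bound). Consider the following problem. Given a propositional formula $F(\bar x,\bar y,\bar z)$ and $g_0\in\{0,1\}^n$, is there a set $S\ni g_0$ such that for each $g\in S$ there are $g',g''\in S$ with $F(g,g',g'')$ true? This problem is \cl{ExpTime}-hard, because \cl{ExpTime} is alternating polynomial space \cite{cks}. To see this, take an alternating polynomial-space machine whose computations all halt and whose non-halting configurations have two successors. Let $g_0$ code the initial configuration. Let $F$ say that $\bar x$ is accepting and $\bar y=\bar z=\bar x$, or $\bar x$ is existential and $\bar y=\bar z$ is a successor of it, or $\bar x$ is universal and $\bar y,\bar z$ are its two successors. Then $S$ exists iff the machine accepts.

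Given $F$ and $g_0$, put
\begin{align*}
A:={}&r\wedge\bar d=g_0\wedge\Det_i(\bar x)\wedge\Det_i(\bar y)\wedge\Det_i(\bar z)\wedge\Box F(\bar x,\bar y,\bar z)\\
&\wedge\Box\big((r\to\bar d=\bar x)\wedge\langle i\rangle(\neg r\wedge\bar d=\bar y)\wedge\langle i\rangle(\neg r\wedge\bar d=\bar z)\big),\\
B:={}&\neg\big(\Det_j(\bar d)\wedge\Box\langle j\rangle r\big).
\end{align*}
The shared variables are $r$ and $\bar d$. Assume $(*)$, and let $S$ be the set of all $g$ for which $r\wedge\bar d=g$ is realized. Then $g_0\in S$. For $g\in S$, the formula $A$ provides $g',g''$ which satisfy $F(g,g',g'')$ and occur as values of $\bar d$ in $\M$, hence in $\N$. By $\neg B$, they belong to $S$.

Conversely, given $S$, choose suitable $g',g''$ for every $g\in S$. Let $\M$ have one $i$-cell for each $g\in S$, on which $(\bar x,\bar y,\bar z)=(g,g',g'')$. This cell consists of a point satisfying $r\wedge\bar d=g$ and, for each $h\in S$, a point satisfying $\neg r\wedge\bar d=h$. Let $\N$ have one $j$-cell for each $g\in S$, consisting of two points with $\bar d=g$, exactly one of which satisfies $r$. These models, with their points satisfying $r\wedge\bar d=g_0$, verify $(*)$. Since \cl{ExpTime} is closed under complement, we are done.
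\end{proof}

For the main lower bound we use an intermediate problem. A \emph{scheme} is a $\Box$-free formula $D\in\La^{\{1,2\}}$ with a distinguished tuple $\bar z$ of $n\geq1$ variables. For $g\in G=\mathbb{Z}_2^n$, its \emph{instance} $D(g)$ results from replacing $\bar z$ by the truth constants given by $g$. The scheme is \emph{realizable} iff there is a model in which all $2^n$ instances are true at all points.

\begin{lemma}\label{L:scheme}
Realizability of schemes is \cl{N2ExpTime}-hard.
\end{lemma}
\begin{proof}
A \emph{domino system} is a finite set $T$ with two binary relations $R_1,R_2$. Put $\delta_0=(0,0)$, $\delta_1=(1,0)$ and $\delta_2=(0,1)$. A \emph{tiling} of $\mathbb{Z}_m^2$ with initial condition $t_0\ldots t_{n-1}\in T^n$ is a map $\tau:\mathbb{Z}_m^2\to T$ such that $\tau(l,0)=t_l$ for $l<n$, and $(\tau(\pi),\tau(\pi+\delta_\varepsilon))\in R_\varepsilon$ for all $\pi$ and $\varepsilon\in\{1,2\}$. There is a domino system for which it is \cl{N2ExpTime}-hard to decide, given an initial condition of length $n$, whether such a tiling exists for $m=2^{2^n}$. This is \cite[Theorem 6.1.2]{bgg}, applied to a machine for a suitably padded \cl{N2ExpTime}-complete language.

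In this proof we read elements of $G$ as numbers below $2^n$, that is, as positions of binary digits of numbers below $m$. Let $a,\varepsilon$ range over $\{1,2\}$, $\eta$ over $\{0,1,2\}$, $t,t'$ over $T$, and $l$ over the numbers below $n$. Besides $\bar z$ we use an $n$-tuple $\bar y$ and variables $b^\varepsilon_a$, $v^t_a$, $f_\eta$ and $o_l$. Put
$$\Bit^\varepsilon_a:=[a](\bar y=\bar z\to b^\varepsilon_a),\qquad\Car^\varepsilon:=[1](\bar y<\bar z\to b^\varepsilon_1).$$
Let $Z_l$ be the set of positions at which $l$ has digit $1$. The scheme $D$ is the conjunction of the following formulas, and it has polynomial size:
\begin{align}
&\langle a\rangle(\bar y=\bar z)\wedge\big(\Bit^\varepsilon_a\vee[a](\bar y=\bar z\to\neg b^\varepsilon_a)\big)\label{D1}\\
&\textstyle\bigvee_t[a]\big(v^t_a\wedge\bigwedge_{t'\neq t}\neg v^{t'}_a\big)\label{D2}\\
&\textstyle\bigwedge_\varepsilon(b^\varepsilon_1\leftrightarrow b^\varepsilon_2)\to\bigwedge_t(v^t_1\leftrightarrow v^t_2)\label{D3}\\
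&\langle2\rangle f_0\wedge\langle1\rangle f_0\wedge\langle1\rangle f_1\wedge\langle1\rangle f_2\label{D4}\\
&f_\eta\to(\Bit^\varepsilon_1\leftrightarrow\Bit^\varepsilon_2)\qquad(\eta\neq\varepsilon)\label{D5}\\
&f_\varepsilon\to\big((\Bit^\varepsilon_1\leftrightarrow\Bit^\varepsilon_2)\leftrightarrow\neg\Car^\varepsilon\big)\label{D6}\\
&\textstyle f_\varepsilon\to\bigvee_{(t,t')\in R_\varepsilon}(v^t_1\wedge v^{t'}_2)\label{D7}\\
&\textstyle\langle1\rangle\langle2\rangle o_l\wedge\Big(o_l\to v^{t_l}_1\wedge\neg\Bit^2_1\wedge\big(\Bit^1_1\leftrightarrow\bigvee_{g\in Z_l}\bar z=g\big)\Big)\label{D8}
\end{align}

Suppose that all instances hold throughout a model. By \eqref{D1}, for each $g$, every $a$-cell has points with $\bar y=g$, and $b^\varepsilon_a$ is constant on them. Give the cell the \emph{address} in $\mathbb{Z}_m^2$ whose $\varepsilon$-th coordinate has this constant value as its $g$-th digit. In the instance for $g$, the formula $\Bit^\varepsilon_a$ then expresses this digit. The formula $\Car^\varepsilon$ says that all lower digits of the $\varepsilon$-th coordinate of the $1$-cell are $1$, that is, that adding $1$ changes the $g$-th digit. By \eqref{D2}, every cell also carries a unique tile.

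By \eqref{D5} and \eqref{D6}, at a point satisfying $f_\eta$ the address of the $2$-cell is that of the $1$-cell plus $\delta_\eta$. So \eqref{D4} implies that the $1$-cells and the $2$-cells have the same set of addresses, and that this set is closed under adding $\delta_1$ and $\delta_2$. It is therefore all of $\mathbb{Z}_m^2$. A $1$-cell and a $2$-cell with the same address meet by \eqref{IA}. The antecedent of \eqref{D3} holds at a common point, so they carry the same tile. Consequently all cells with address $\pi$ carry the same tile $\tau(\pi)$. By \eqref{D4}, \eqref{D7} and \eqref{D8}, $\tau$ is a tiling with the given initial condition.

Conversely, let $\tau$ be such a tiling. Take as points all $(\pi_1,\pi_2,g)\in\mathbb{Z}_m^2\times\mathbb{Z}_m^2\times G$ such that $\pi_1=\pi_2$, or $\pi_1$ and $\pi_2$ differ in the $g$-th digit of some coordinate. The $a$-cell is given by $\pi_a$. Every pair $(\pi_1,\pi_2)$ occurs, so \eqref{IA} holds. At $(\pi_1,\pi_2,g)$, let $\bar y=g$ and let $b^\varepsilon_a$ be the $g$-th digit of the $\varepsilon$-th coordinate of $\pi_a$. Let $v^t_a$ hold iff $\tau(\pi_a)=t$, let $f_\eta$ hold iff $\pi_2=\pi_1+\delta_\eta$, and let $o_l$ hold iff $\pi_1=(l,0)$. The points $(\pi,\pi,g)$ ensure \eqref{D1}, and the address of the $a$-cell is $\pi_a$. The antecedent of \eqref{D3} holds only where $\pi_1=\pi_2$, which gives \eqref{D3}. The other conjuncts follow from the valuation and the fact that $\tau$ is a tiling.
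\end{proof}

The next lemma shows that a single witness can be made to verify all instances of a scheme.

\begin{lemma}\label{L:lift}
Assume that $(I,J,K)$ is not tame and that $1,2\in I\cap K$. From a scheme $D$ one can compute in polynomial time $A\in\La^I$ and $B\in\La^J$ such that $\models A\to B$, and $A\to B$ has no $K$-interpolant iff $D$ is realizable.
\end{lemma}
\begin{proof}
If $J$ contains different agents $j,k$, put $O:=\Rect^{j,k}_n$. Otherwise $J=\{j\}$ with $j\notin K$, so that $j\notin\{1,2\}$, and we put $O:=\Ln^j_n$. We assume that no variable of $\Sm_n$ or $O$ occurs in $D$. Let $U$ be the set of variables of $D$ outside $\bar z$. Obtain $D^*$ from $D$ by replacing $\bar z$ with $\bar p$ and, recursively, each $[a]E$ with $[a](\bar d=0\to E^*)$. Set
$$A:=\Sm_n\wedge\Box(\bar d=0\to D^*),\qquad B:=\neg\Big(O\wedge\bigwedge_{v\in U}(v\to v)\Big).$$
Then $V=U\cup\{d_1,\ldots,d_n\}$, and $\models A\to B$ by Lemma \ref{L:parity}.

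For a model $\M$ of $\Sm_n$ and $g\in G$, let $\M_g$ be the restriction of $\M$ to the points where $\bar p=\bar q=g$, with all agents other than $1,2$ made idle. If $x,y$ are in $\M_g$, then so is every point of $\Ch_1(x)\cap\Ch_2(y)$. Hence $\M_g$ is a model whenever it is non-empty. For $a\in\{1,2\}$, the $a$-cell of $x$ in $\M_g$ consists exactly of the points of its $a$-cell in $\M$ where $\bar d=0$. By induction on $D$ we get
\begin{equation}\label{E:rel}
\M,x\models D^*\ \Leftrightarrow\ \M_g,x\models D(g)\qquad\text{for all $x$ in }\M_g.
\end{equation}

($\Leftarrow$). Let all instances of $D$ hold throughout $\Q$. For a model $\R$, let $\Q\times\R$ be the product with componentwise relations, where the variables in $U$ are evaluated in $\Q$ and the others in $\R$. It is a model, and both projections map cells onto cells. Let $\R_1$ and $\R_2$ be the $K$-full models of $\Sm_n$ and $O$ constructed in Lemma \ref{L:full}. Put $\M=\Q\times\R_1$ and $\N=\Q\times\R_2$.

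Then $B$ is false throughout $\N$, and $\Sm_n$ holds in $\M$. Every point of $\M$ with $\bar d=0$ lies in some $\M_g$, and $\M_g$ is a copy of $\Q$ as far as $U$ and the agents $1,2$ are concerned. By \eqref{E:rel}, $A$ holds throughout $\M$. In both models, colour $(x,y)$ by $(x,\bar d(y))$. By fullness, each model has the set of colours $W_\Q\times G$, and for $k\in K$ the $k$-cell of $(x,y)$ has the set of colours $\Ch_k(x)\times G$. So this is a $(K,V)$-colouring, and any two equally coloured points of $\M$ and $\N$ complete a witness.

($\Rightarrow$). Let $(\M,w,\N,u,\chi)$ be a $K$-witness.

\emph{Claim}. For every colour and every $g\in G$, some point of $\M$ has that colour and satisfies $\bar p=g$.

For $y\in W_\N$ put
$$S_1(y):=\{\bar p(x)\mid x\in W_\M,\ \chi(x)=\chi(y)\},$$
and define $S_2(y)$ in the same way with $\bar q$. These sets are non-empty by (C1). By (C2) and $\Sm_n$,
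\begin{equation}\label{E:shift}
S_2(y)=S_1(y)+\bar d(y).
\end{equation}
Moreover, $S_1$ is constant on $1$-cells. Indeed, if $y'\sim_1y$ and $x\in W_\M$ has colour $\chi(y)$, then (C3) gives an $x'\sim_1x$ of colour $\chi(y')$, and $\bar p(x')=\bar p(x)$. Likewise $S_2$ is constant on $2$-cells.

Every $1$-cell of $\N$ meets every $2$-cell. So \eqref{E:shift} shows that all the sets $S_1(y)$ and $S_2(y)$ are translates of one non-empty set $S\subseteq G$. Consider the subgroup $H=\{h\in G\mid S+h=S\}$. For $a\in\{1,2\}$ there is a unique $\varphi_a(y)\in G/H$ with $S_a(y)=S+\varphi_a(y)$. The function $\varphi_a$ is constant on $a$-cells, and \eqref{E:shift} gives
$$\bar d(y)+H=\varphi_1(y)+\varphi_2(y).$$
Summing this equation over an even sequence in $\N$, we see that its weight lies in $H$. By Lemma \ref{L:parity}.2, $H$ contains $e_1,\ldots,e_n$. Hence $H=G$, and so $S=G$. Since every colour occurs in $\N$, the Claim follows.

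By the Claim, each $\M_g$ is non-empty, and its colours are exactly the colours of points with $\bar d=0$. For $a\in\{1,2\}$, the colours in the $a$-cell of $x$ in $\M_g$ are exactly those colours in its $a$-cell in $\M$ for which $\bar d=0$. So $\chi$ restricts to a $(\{1,2\},U)$-colouring of $\M_0$ and $\M_g$. By $A$ and \eqref{E:rel}, the formula $D(g)\in\La^{\{1,2\}}_U$ holds throughout $\M_g$. By Lemma \ref{L:crit}.1, it holds throughout $\M_0$. As $g$ was arbitrary, $D$ is realizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comp}]
Recall from \cite[Section 6.1]{bht} that satisfiability for $\La^X$ is \cl{NP}-complete if $\#X=1$ and \cl{NExpTime}-complete if $\#X\geq2$. For a tame triple, Theorem \ref{T:pos} shows that $IE(I,J,K)$ is just the validity problem for $A\to B$.

(Part 1). Validity is in \cl{coNP} in this case, and it is \cl{coNP}-hard already for propositional formulas.

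(Part 2). This is Lemma \ref{L:exp}.

(Part 3). Since $Ag$ is fixed, a finite witness can be verified in time polynomial in its size and in $\lambda$. Lemmas \ref{L:crit} and \ref{L:small}.1 therefore give the upper bound. For the lower bound, we may assume by symmetry that $\#(I\cap K)\geq2$, and apply Lemmas \ref{L:scheme} and \ref{L:lift}.

(Part 4). The upper bound comes from \cite{bht} if the triple is tame, and from Lemma \ref{L:small}.2 otherwise. If $\#I\geq2$, hardness holds because $A\to\bot$ has a $K$-interpolant iff $A$ is unsatisfiable. The case $\#J\geq2$ is symmetric.

The only remaining possibility is a tame triple with $I=\{i\}$, $J=\{j\}$ and $i\neq j$. Given $D\in\La^{\{i,j\}}$, take a fresh variable $p_E$ for each subformula $E$. Let $E'$ result from $E$ by replacing its immediate subformulas with their variables. Let $B$ be the negated conjunction of the formulas $\Box(p_E\leftrightarrow E')$ for which the main operator of $E$ is $[j]$. Let $A$ be the conjunction of $p_D$ with the remaining formulas $\Box(p_E\leftrightarrow E')$. Then $A\in\La^I$, $B\in\La^J$, and $A\to B$ is valid iff $D$ is unsatisfiable.
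\end{proof}

\section{Consequences and extensions}\label{S:further}

Let $Ag=\{1,\ldots,n\}$ with $n\geq1$. The Craig Interpolation Property $(CIP)_n$ of \cite{olk} asks for an $(Ag(A)\cup Ag(B))$-interpolant for every valid $A\to B$. The restricted property $(RCIP)_n$ asks for one only when $Ag(A)\cap Ag(B)=\emptyset$. The strong property $(SCIP)_n$ asks for an $(Ag(A)\cap Ag(B))$-interpolant for every valid $A\to B$.

\begin{corollary}
1. $(CIP)_n$ holds iff $n=1$, and the same is true of $(SCIP)_n$. The property $(RCIP)_n$ holds iff $n\leq3$.

2. Deciding whether $A\to B$ has an $(Ag(A)\cup Ag(B))$-interpolant is complete for the following classes:
\begin{center}
\textup{\begin{tabular}{l|ccc}
 & $n=1$ & $n=2,3$ & $n\geq4$\\ \hline
no shared agents & \cl{coNP} & \cl{coNExpTime} & \cl{coN2ExpTime}\\
arbitrary $A$, $B$ & \cl{coNP} & \cl{coN2ExpTime} & \cl{coN2ExpTime}
\end{tabular}}
\end{center}
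\end{corollary}
\begin{proof}
(Part 1). The three properties amount to $IP(I,J,I\cup J)$ for all $I,J$, to $IP(I,J,I\cap J)$ for all $I,J$, and to $IP(I,J,I\cup J)$ for all disjoint $I,J$. Apply Theorems \ref{T:pos} and \ref{T:neg}.

(Part 2). There are finitely many pairs $(Ag(A),Ag(B))$, so Theorem \ref{T:comp} gives the upper bounds. The \cl{coNP} and \cl{coNExpTime} lower bounds hold for $B=\bot$. In Lemma \ref{L:lift} we have $Ag(A)=\{1,2\}$, and we may take $Ag(B)=\{3,4\}$ or $Ag(B)=\{1,2\}$. This gives the other lower bounds.
\end{proof}

The last sentence of Part 1 is the main theorem of \cite{olk}. For $n=2$ and arbitrary $A,B$, the lower bound in Part 2 matches the upper bound of \cite{kwz}.

One may also ask what the language lacks when interpolation fails. \emph{Group formulas} \cite{horty} may contain a modality $[F]$ for each $F\subseteq Ag$, interpreted by ${\sim_F}:=\bigcap_{a\in F}{\sim_a}$. In particular $[\emptyset]$ is $\Box$. A group formula is \emph{over} $I$ iff all its groups are subsets of $I$. Interpolants are still required to use shared variables only.

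\begin{theorem}\label{T:group}
For all $I,J\subseteq Ag$ the following are equivalent:
\begin{enumerate}
\item $\#(I\cap J)\leq1$.
\item Every valid implication from a group formula over $I$ to a group formula over $J$ has an interpolant whose only modalities are $\Box$, $[I\cap J]$ and $[J]$.
\item Every valid $A\to B$ with $A\in\La^I$ and $B\in\La^J$ has an interpolant among the group formulas.
\end{enumerate}
\end{theorem}
\begin{proof}
The definition of a colouring and the proof of Lemma \ref{L:crit} apply unchanged when $K$ is a set of groups.

($1\Rightarrow2$). Suppose that $A\to B$ has no such interpolant. Take a witness $(\M,w,\N,u,\chi)$ for the groups $I\cap J$ and $J$, and form $P[I,J]$ as in Section \ref{S:pos}.

To check \eqref{IA}, let $(x_a,y_a)\in P$ for $a\in Ag$. Choose $y\in W_\N$ with $y\sim_ay_a$ for all $a$. Choose $x\in W_\M$ of colour $\chi(y)$; if $I\cap J=\{k\}$, then (C3) lets us take $x\sim_kx_k$. By \eqref{IA} in $\M$, there is an $x'$ with $x'\sim_Jx$ and $x'\sim_ax_a$ for all $a\notin J$. By (C3) for $J$, there is a $y'\sim_Jy$ of colour $\chi(x')$. Now $x'\sim_ax_a$ for all $a\in I$, and $y'\sim_ay_a$ for all $a\in J$. Thus $(x',y')\sim_a(x_a,y_a)$ for all $a$.

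For $F\subseteq I$ we have $(x,y)\sim_F(x',y')$ iff $x\sim_Fx'$ and $y\sim_{F\cap J}y'$. The set $F\cap J$ is $\emptyset$ or $I\cap J$. So by (C1) or (C3), the first projection maps $F$-cells onto $F$-cells. The same holds for the second projection and $F\subseteq J$. Hence $A\wedge\neg B$ is true at $(w,u)$, and $A\to B$ is not valid.

($2\Rightarrow3$). This is immediate.

($3\Rightarrow1$). Suppose that $1,2\in I\cap J$, and consider the valid implication $\Sm_1\to\neg\Rect^{1,2}_1$. We use a $2\times2$ and a $3\times3$ square, a pattern familiar from the counterexamples for products \cite{ma,kwz}. The values of $d$ are
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.$$
Rows are $1$-cells and columns are $2$-cells. The first square is the model of $\Sm_1$ from Lemma \ref{L:full}. The second satisfies $\Rect^{1,2}_1$ when $r_0,r_1$ mark its first two rows and $s_0,s_1$ its first two columns. If $\{1,2\}\subseteq F$, all $F$-cells in both models are singletons. Otherwise every $F$-cell in both models contains both values of $d$. So colouring by $d$ satisfies (C1)--(C3) for all groups, and no group formula is an interpolant.
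\end{proof}

In particular, group stit logic has restricted interpolation for every number of agents, and a single group modality besides $\Box$ suffices in the interpolant.

\section{Conclusion}\label{S:concl}

Interpolation in stit logic holds exactly when one side of the implication has at most one agent and the interpolant may mention that agent. This explains the threshold of \cite{olk}: four is the least number of agents that can be divided into two sets of at least two. Beyond the threshold, the implications with restricted interpolants still form a decidable set, although recognizing them is one exponential harder than recognizing the valid ones. The missing interpolants can always be written with one group modality.

Our decision procedures search for witnesses and do not construct interpolants. An interpolant that exists can be found by enumeration, but we have given no bounds on its size. It also remains to extend Theorem \ref{T:comp} to the stit logics in which the number of choices of each agent is bounded.

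\begin{thebibliography}{99}

\bibitem{bht}
P.~Balbiani, A.~Herzig, and N.~Troquard.
Alternative axiomatics and complexity of deliberative STIT theories.
\emph{Journal of Philosophical Logic}, 37(4):387--406, 2008.

\bibitem{belnap}
N.~Belnap, M.~Perloff, and M.~Xu.
\emph{Facing the Future: Agents and Choices in Our Indeterminist World}.
Oxford University Press, 2001.

\bibitem{bfk}
M.~B\'ilkov\'a, W.~Fussner, and R.~Kuznets.
Agent interpolation for knowledge.
arXiv:2505.23401, 2025.

\bibitem{bgg}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}.
Springer, 1997.

\bibitem{cks}
A.~Chandra, D.~Kozen, and L.~Stockmeyer.
Alternation.
\emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem{comer}
S.~Comer.
Classes without the amalgamation property.
\emph{Pacific Journal of Mathematics}, 28:309--318, 1969.

\bibitem{horty}
J.~Horty.
\emph{Agency and Deontic Logic}.
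Oxford University Press, 2001.

\bibitem{jw}
J.~C.~Jung and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in the guarded and two-variable fragments.
In \emph{Proceedings of LICS}, 2021. arXiv:2007.01597.

\bibitem{kwz}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
Deciding the existence of interpolants and definitions in first-order modal logic.
\emph{Logical Methods in Computer Science}, 21(4), article 6, 2025.

\bibitem{survey}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
From interpolating formulas to separating languages and back again.
arXiv:2508.12805, 2025.

\bibitem{ma}
M.~Marx and C.~Areces.
Failure of interpolation in combined modal logics.
\emph{Notre Dame Journal of Formal Logic}, 39(2):253--273, 1998.

\bibitem{mv}
M.~Marx and Y.~Venema.
\emph{Multi-Dimensional Modal Logic}.
Kluwer, 1997.

\bibitem{olk}
G.~K.~Olkhovikov.
Restricted interpolation and lack thereof in stit logic.
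\emph{Review of Symbolic Logic}, 13(3):459--482, 2020. arXiv:1804.08306.

\bibitem{pratt}
V.~Pratt.
Models of program logics.
In \emph{Proceedings of FOCS}, 115--122, 1979.

\end{thebibliography}
\end{document}
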